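\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathtools}

\title[Degree two GV invariants via invertible subsheaves]
{Degree two Gopakumar--Vafa invariants of local curves via invertible subsheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\dR}{\mathbf{R}}
\newcommand{\fsl}{\mathfrak{sl}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Pic}{Pic}
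\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\GV}{GV}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\mH}{H}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Davison and Koseki on the degree two
Gopakumar--Vafa (GV) invariants of a generic local curve $\Tot_C(N)$, and of
Xing's extension of them to all genera. We express the invariants of an
arbitrary $N$ through the Euler characteristics of its spaces of invertible
subsheaves. For generic $N$ these are binomial coefficients multiplied by
$\pm2^{g(C)}$. The proof needs no HOMFLY polynomials, no stratification of the
Hitchin base, and no knowledge of the cohomology ring of the moduli space of
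Higgs bundles.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Motivation and results}
All varieties are complex, and $C$ is a smooth connected projective curve of
genus $g\geq2$. If $N$ is a rank two bundle on $C$ with determinant $\omega_C$,
then $X=\Tot_C(N)$ is a Calabi--Yau $3$-fold, called a \textit{local curve}.
Maulik and Toda \cite{mt18} define the GV invariants $n_{\gamma,\beta}(X)$, of
genus $\gamma$ and class $\beta$, by means of vanishing cycles. They are
expected to determine the Gromov--Witten (GW) invariants.

\begin{conj}[GV/GW correspondence]\label{conj}
We have
\[
\sum_{\gamma\geq0,\ \beta>0}\GW_{\gamma,\beta}\lambda^{2\gamma-2}t^\beta
=\sum_{\gamma\geq0,\ \beta>0,\ k\geq1}\frac{n_{\gamma,\beta}}{k}
\Big(2\sin\frac{k\lambda}{2}\Big)^{2\gamma-2}t^{k\beta}.
\]
\end{conj}

Our purpose is to give a short proof of the following result of Davison and
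Koseki.

\begin{thm}[{\cite[Theorems 1.2 and 1.3]{dk26}}]\label{thm:DK}
Take a generic $L\in\Pic^{2g-1}(C)$ and a generic
$[N]\in\bP\Ext^1(L,L^{-1}\otimes\omega_C)$, and write
$n_\gamma=n_{\gamma,2[C]}(\Tot_C(N))$.
\begin{enumerate}
\item If $g=2$, then $n_2=-2$, $n_3=8$, and all other $n_\gamma$ vanish.
\item For every $g\geq2$ we have $n_g=-2^{2g-3}$, and $n_\gamma=0$ if
$\gamma<g$ or $\gamma\geq4g-2$.
\end{enumerate}
These values agree with Conjecture \ref{conj}.
\end{thm}

It turns out to be easiest to treat all bundles at once. Put
\[
y=q^{\frac12}+q^{-\frac12},\qquad x=y^2,\qquad
\GV(N)=\sum_{\gamma\geq0}n_{\gamma,2[C]}(\Tot_C(N))\,x^\gamma,
\]
and let $Q_d(N)$ be the Quot scheme of invertible subsheaves of $N$ of degree
$d$.

\begin{thm}\label{thm:all}
For every rank two bundle $N$ with determinant $\omega_C$,
\[
\GV(N)=(-1)^{h^0(N)}\Big((-1)^{g-1}x^{2g-1}\sum_{d\in\bZ}\chi(Q_{|d|}(N))q^d
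-\frac{x^g(4-x)^{g-1}}{2}\Big)-\frac{x^{2g-1}}{2}.
\]
\end{thm}

A single Chern class calculation then gives the following formula, which is
due to Xing \cite{xin26} and contains Theorem \ref{thm:DK}.

\begin{thm}\label{thm:generic}
Let $\ell\geq2g-1$. For generic $L\in\Pic^\ell(C)$ and generic
$[N]\in\bP\Ext^1(L,L^{-1}\otimes\omega_C)$,
\begin{equation}\label{eq:generic}
\GV(N)=x^{2g-1}\big((4+2y)^{g-1}+(4-2y)^{g-1}\big)
-\frac{x^g(4-x)^{g-1}}{2}-\frac{x^{2g-1}}{2},
\end{equation}
and Conjecture \ref{conj} holds for the class $2[C]$.
\end{thm}

\subsection{Strategy of the proofs}
A surjection $N\to L$ determines a linear function $f$ on the Hitchin base
$B_L=\mH^0(L^2)$. As in \cite{dk26}, $\GV(N)$ is, up to sign, a difference
\[
F_L(0)-\int_{f=1}F_L\,d\chi,
\]
where $F_L(a)$ is the contribution of the Hitchin fibre over $a$.
\begin{enumerate}
\item For $a\neq0$, listing the ideals of the spectral curve shows that
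$F_L(a)$ essentially counts the effective divisors $D\leq\dv(a)$. For fixed $D$
this condition is linear in $a$. The integral is therefore evaluated, for every
$f$, by integrating over $a$ first.
\item Apply this to $L(p)$ and the function $a\mapsto a(p)$. The result is the
difference $F_{L(p)}(0)-F_L(0)$. After division by $x^g$, one of these two terms
is even in $q$ and the other is odd, so the difference determines both.
\end{enumerate}

\subsection{Relation to previous work}
The division into an origin term and a hyperplane term is due to Davison and
Koseki \cite{dk26}. In genus two they compute the first from the tautological
relations and the description of the perverse filtration in \cite{dchm12}. They
compute the second from HOMFLY polynomials \cite{mau16,os12} and the Euler
characteristics of ten strata.

The closest work is that of Xing \cite{xin26}. It identifies the sign
$(-1)^{h^0(N)}$ and the correction from reducible spectral curves, both of which
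appear below. It also contains the idea of comparing parities for two
consecutive degrees of $L$. There the parity is deduced from \cite{dchm12}. The
comparison requires two generic presentations of one bundle, found using the
irreducibility of the stack of bundles, and the independence of the invariants
from the choice of Calabi--Yau orientation. The hyperplane term is obtained from
HOMFLY polynomials, a sum over all weighted Abel--Jacobi fibres and a partial
fraction expansion. Sums over subdivisors occur in a genus two example, for a
point evaluation, in \cite[Appendix A]{xin26}.

Here the sum over subdivisors is used throughout, and it replaces both the
strata and the weighted fibres. The parity comes from the involution of the
spectral curve. The comparison is made by the method of Maulik and Shen for
adding a pole \cite[Section 4]{ms21}, and does not involve $N$. As a result, the
proof of Theorem \ref{thm:all} contains no genericity argument and no
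intersection theory.

We quote two substantial theorems, stated in Section \ref{sec:hitchin}. One is
the support theorem of \cite{cl16}, also used in \cite{dk26}. The other is the
Macdonald formula of \cite{my14,ms13}, used in both earlier proofs. Like
\cite{xin26}, we need its extension to reduced curves \cite{msv21}.

\subsection{Plan of the paper}
Section \ref{sec:pre} sets up the two terms above. Section \ref{sec:all}
evaluates them and proves Theorem \ref{thm:all}. Section \ref{sec:generic}
deduces the values in Theorems \ref{thm:DK} and \ref{thm:generic}, and Appendix
\ref{sec:GW} compares them with GW theory.

\section{Preliminaries}\label{sec:pre}
\subsection{Twisted Higgs bundles}
Fix an exact sequence
\begin{equation}\label{eq:ext}
0\to L^{-1}\otimes\omega_C\to N\to L\to0,\qquad \ell\coloneqq\deg L\geq2g-1.
\end{equation}
Every $N$ has one, since for $\ell\gg0$ the bundle $N^\vee\otimes L$ is globally
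generated and so has a nowhere vanishing section. The space $B_L=\mH^0(L^2)$ has
dimension $b=2\ell-g+1$. By Serre duality, the class of \eqref{eq:ext} is a
linear function $f\colon B_L\to\bC$.

Let $M_L$ be the moduli space of stable pairs $(E,\Phi\colon E\to E\otimes L)$
with $E$ of rank two and degree one. It is smooth, and the Hitchin map
$\tilde h=(\tr\Phi,\tr\Phi^2)$ is projective \cite{nit91}. Put
$j=\frac12f(\tr\Phi^2)$. As in \cite[Definition 2.8]{dk26}, the degree two
invariants are defined by
\begin{equation}\label{eq:def}
\GV(N)=\sum_{i\in\bZ}
\chi\big({}^p\mcH^i(\dR\tilde h_*\phi_j\IC_{M_L})\big)q^i.
\end{equation}
Here $\chi$ is the Euler characteristic of hypercohomology, and intersection
complexes are perverse. The vanishing cycle functor $\phi$ is normalised to be
exact for the perverse t-structure. It commutes with proper direct images and
smooth inverse images.

\begin{rmk}
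We recall why \eqref{eq:def} is the Maulik--Toda invariant. The stack of
$N$-twisted Higgs bundles is the critical locus of $j$ on the stack of
$L$-twisted ones \cite[Theorem 5.6, Proposition 5.7]{km24}. The two notions of
stability agree. Indeed, if a line subbundle $A\subset E$ destabilises the
$L$-twisted pair, the induced map $A\to(E/A)\otimes N$ lands in
$(E/A)\otimes L^{-1}\otimes\omega_C$, and so vanishes for reasons of degree. The
perverse sheaves are compared in \cite[Proposition 3.10]{kk23}. Only
\eqref{eq:def} is used in our computation.
\end{rmk}

\subsection{Subsheaves and rigidity}
For $d\geq0$ set
\[
Z_d(f)=\{D\in\Sym^{\ell-d}(C): f\text{ vanishes on }\mH^0(L^2(-D))\},
\]
where negative symmetric powers are empty. The following description of
subsheaves is classical; compare \cite{ln83}.

\begin{lem}\label{lem:sub}
\begin{enumerate}
\item For $d\geq0$, taking the image in $L$ defines a bijective morphism
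$Q_d(N)\to Z_d(f)$.
\item The quadratic form $s\mapsto f(s^2)$ on $\mH^0(L)$ has radical
$\mH^0(N)$. Its rank is thus $\rho=\ell-g+1-h^0(N)$.
\end{enumerate}
\end{lem}
\begin{proof}
The inclusion $L(-D)\subset L$ lifts to $N$ exactly when the extension class
vanishes in $\Ext^1(L(-D),L^{-1}\otimes\omega_C)=\mH^0(L^2(-D))^\vee$. A line
bundle of degree $d\geq0$ has no nonzero map to $L^{-1}\otimes\omega_C$. Hence
the lift is unique, and every point of $Q_d(N)$ is such a lift. For (2),
$\mH^0(N)$ is the kernel of the connecting map
$\mH^0(L)\to\mH^1(L^{-1}\otimes\omega_C)=\mH^0(L)^\vee$, which is given by the
pairing $(s,s')\mapsto f(ss')$.
\end{proof}

The bundle $N$ is \textit{$2$-rigid} if $\nu^*N$ has no nonzero section for any
stable map $\nu$ to $C$ of degree one or two. We check this by the criterion of
\cite[Section 3]{bp06}.

\begin{lem}\label{lem:rigid}
For generic $L$ and generic $f$, we have $\mH^0(N)=0$ and $N$ is $2$-rigid.
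\end{lem}
\begin{proof}
Suppose that $N$ has an invertible subsheaf $A$ with $\mH^0(A^2)\neq0$, and let
$d=\deg A\geq0$. Then $A\cong L(-D)$ with $D\in Z_d(f)$, and $2D+D'\in|L^2|$ for
some $D'\in\Sym^{2d}(C)$. For generic $L$, the pairs $(D,D')$ with
$2D+D'\in|L^2|$ form a family of dimension at most $\ell+d-g$. Each $D$ lies in
$Z_d(f)$ for an $(\ell-d)$-dimensional space of functions $f$. Since
$2\ell-g<b$, a generic $f$ admits no such $A$. In particular $\mH^0(N)=0$.

A smooth connected double cover $\pi$ of $C$ has
$\pi_*\mcO=\mcO_C\oplus A^{-1}$ with $\mH^0(A^2)\neq0$, so
$\mH^0(\pi^*N)=0$. Thus a section of $\nu^*N$ vanishes on every component that
is not contracted. It is constant on the other components, and hence zero by
connectedness.
\end{proof}

\subsection{The Hitchin fibration}\label{sec:hitchin}
Let $M_L^0\subset M_L$ be the locus where $\tr\Phi=0$, and put
\[
h=\tfrac12\tr\Phi^2\colon M^0_L\to B_L,\qquad
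P_i^L={}^p\mcH^i(\dR h_*\IC_{M^0_L}).
\]
The spectral curve $C_a=\{w^2=a\}\subset\Tot_C(L)$ of $a\in B_L$ is connected,
of arithmetic genus $\tilde g=\ell+2g-1$. For $a\neq0$ it is reduced. It is then
irreducible unless $a=s^2$ with $s\in\mH^0(L)$, in which case it is a union of
two copies of $C$. For a family of curves, we write $\bH$ for the local system
formed by the first rational cohomology groups of the smooth members.

\begin{thm}[{\cite{cl16}; see also \cite[Theorem 0.4]{ms23}}]\label{thm:CL}
For $\ell>2g-2$ we have $P^L_i\cong\IC(\wedge^{\tilde g+i}\bH)$ for all $i$.
\end{thm}

The references treat $\tilde h$, which is isomorphic to
$\id_{\mH^0(L)}\times h$. For a projective curve $Y$, put
\[
\zeta(Y)=\sum_{n\geq0}\chi(\Hilb^n(Y))(-q)^{n+\chi(\mcO_Y)}.
\]
For example, $\zeta(C)=(-x)^{g-1}$. The next statement is obtained by taking
Euler characteristics in the corollary that closes the introduction of
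\cite{msv21}.

\begin{thm}[\cite{msv21}]\label{thm:MSV}
Consider a flat projective family of connected reduced locally planar curves
$Y_a$ of arithmetic genus $\tilde g$, over a smooth base of dimension $b$.
Assume that all its relative Hilbert schemes of points have smooth total space.
Then
\[
\frac{(-1)^{b+\tilde g-1}}{x}\sum_{i}
\chi\big(\IC(\wedge^{\tilde g+i}\bH)_a\big)q^i
\]
equals $\zeta(Y_a)$ if $Y_a$ is irreducible, and equals
$\zeta(Y_a)-\zeta(Y')\zeta(Y'')$ if $Y_a$ has two irreducible components $Y'$
and $Y''$.
\end{thm}

Define a constructible function on $B_L$ by
\[
F_L(a)=(-1)^{g-1}\sum_i\chi\big((P^L_i)_a\big)q^i.
\]
Note that $(-1)^{g-1}=(-1)^b$. The following reduction is that of
\cite[Section 2.3]{dk26}, with the sign found in \cite[Section 2]{xin26}.

\begin{prop}\label{prop:split}
For every $f\in B_L^\vee$,
\begin{align}
\GV(N)&=(-1)^{h^0(N)}\sum_i\chi(\phi_fP_i^L)q^i,\label{eq:trace}\\
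(-1)^{g-1}\sum_i\chi(\phi_fP_i^L)q^i&=F_L(0)-\int_{f=1}F_L\,d\chi.
\label{eq:conic}
\end{align}
\end{prop}
\begin{proof}
Writing $\Phi=s\cdot\id+\Phi_0$ identifies $M_L$ with $\mH^0(L)\times M_L^0$,
and $j$ with $f(s^2)+f\circ h$. The vanishing cycle sheaf of a quadratic form is
the constant perverse sheaf on its radical. So \eqref{eq:trace} follows from
Lemma \ref{lem:sub}(2) and the Thom--Sebastiani theorem \cite{mas01}.

Scaling $\Phi$ shows that $P=P_i^L$ and $\phi_fP$ are conic. The hypercohomology
of a conic complex is its stalk at the origin \cite[Proposition 3.7.5]{ks90}.
Hence $\chi(\phi_fP)$ is $\chi(P_0)$ minus the Euler characteristic of $P$ on
the Milnor fibre of $f$ at $0$. After rescaling, that fibre is the intersection
of $\{f=1\}$ with an arbitrarily large ball. It therefore contributes
$\chi(P|_{f=1})=\int_{f=1}\chi(P_a)\,d\chi$.
\end{proof}

\section{Arbitrary bundles}\label{sec:all}
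In this section $L$ is any line bundle of degree $\ell\geq2g-1$, and $f$ is any
linear function on $B_L$.

\subsection{Fibrewise contributions}
We use the classical normal form for ideals of a quadratic order.

\begin{lem}\label{lem:ideals}
Let $a\in\bC[[z]]$ and $R=\bC[[z]][w]/(w^2-a)$. The ideals of finite colength in
$R$ are
\[
z^r\cdot(z^k,\,w-s),\qquad r,k\geq0,\quad s\in\bC[z]/(z^k),\quad
s^2\equiv a \bmod z^k.
\]
The triple $(r,k,s)$ is unique, and the colength is $2r+k$.
\end{lem}
\begin{proof}
Write the ideal as $z^rI$ with $I\not\subset zR$. As $R$ is free of rank two
over $\bC[[z]]$, the ring $R/(I+zR)$ has dimension at most one. By Nakayama's
lemma $R/I=\bC[z]/(z^k)$ for some $k$. The ideal $I$ is determined by the image
$s$ of $w$, which can be any square root of $a$ in this ring.
\end{proof}

Let $\sigma(a)=1$ if $a$ is the square of a section of $L$, and $\sigma(a)=0$
otherwise.

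\begin{prop}\label{prop:fibre}
For $a\neq0$,
\[
F_L(a)=x^{2g-1}\Big(\sum_{0\leq D\leq\dv(a)}q^{\deg D-\ell}
-(-1)^\ell\sigma(a)\Big).
\]
\end{prop}
\begin{proof}
We first compute $\zeta(C_a)$. Let $z$ be a coordinate at a point of $C$ where
$a$ vanishes to order $m$, and consider the solutions $s$ of
$s^2\equiv a\bmod z^k$. If $k\leq m$, they form a linear space. If $k>m$, they
form two affine spaces for even $m$, and there are none for odd $m$. By Lemma
\ref{lem:ideals}, the subschemes lying over this point contribute
\[
\frac1{1-q^2}\Big(\sum_{k\geq0}(-q)^k+(-1)^m\sum_{k>m}(-q)^k\Big)
=\frac{1+q+\dots+q^m}{(1+q)^2}
\]
to $\sum_n\chi(\Hilb^n(C_a))(-q)^n$. (This local series is well known; compare
\cite{os12}.) The rest of $C_a$ is an \'etale double cover of
$C^\circ=\{a\neq0\}$, and contributes $(1+q)^{-2\chi(C^\circ)}$. Multiplying
these factors and using $\chi(\mcO_{C_a})=2-2g-\ell$, we get
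\[
\zeta(C_a)=(-1)^\ell x^{2g-2}\sum_{0\leq D\leq\dv(a)}q^{\deg D-\ell}.
\]
Theorems \ref{thm:CL} and \ref{thm:MSV} give
$F_L(a)=(-1)^\ell x\,\big(\zeta(C_a)-\sigma(a)x^{2g-2}\big)$, which is the
asserted formula.

It remains to check the smoothness hypothesis of Theorem \ref{thm:MSV} over
$B_L\setminus\{0\}$. The relative Hilbert scheme is cut out of the smooth
variety $B_L\times\Hilb^n(\Tot_C(L))$ by the equation $(w^2-a)|_Z=0$, with
values in $\mH^0(Z,L^2)$. We show that the differential of this equation is
surjective. Trivialise $L$ near the image of $Z$. The tangent vectors
$\psi\in\Hom(I_Z,\mcO_Z)$ contribute the elements $\psi(w^2-a)$, which form an
ideal $J\subset\mcO_Z$. Taking $\psi=\partial_w$ gives $w\in J$.

Over a point of $C$ where $a$ has order $m\geq0$, write the ideal of $Z$ in $R$
as $z^r(u,w-s)$, with $u=z^k$ and $a=s^2+uv$. Any first order variation of
$s,u,v\in\bC[[z]]$ deforms $Z$ inside the varying curve $w^2=s^2+uv$. The
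deformation is flat, because in the basis $1,w-s$ the quotient is
$\bC[[z]]/(z^ru)\oplus\bC[[z]]/(z^r)$. Hence $J$ contains every
$2s\dot s+u\dot v+v\dot u$, and so contains $s$, $u$ and $v$. One of these three
has order at most $m/2$. The cokernel of $\psi\mapsto\psi(w^2-a)$ is therefore a
quotient of $\mH^0(L^2|_\Delta)$, where $\Delta=\lfloor\frac12\dv(a)\rfloor$.
Finally, $B_L$ surjects onto $\mH^0(L^2|_\Delta)$, since
$\deg L^2(-\Delta)\geq\ell>2g-2$.
\end{proof}

\subsection{The contribution of the nearby hyperplane}
The polynomial $\sum_i\chi(\Sym^i(C))q^i=(1-q)^{2g-2}$ has degree less than
$\ell$. Therefore
\begin{equation}\label{eq:T}
T_\ell\coloneqq\sum_{d\in\bZ}\chi(\Sym^{\ell-|d|}(C))q^d
=(x-4)^{g-1}\big(q^{\ell-g+1}+q^{-(\ell-g+1)}\big).
\end{equation}

\begin{prop}\label{prop:hyper}
If $\rho$ is the rank of the quadratic form $f(s^2)$, then
\[
\int_{f=1}F_L\,d\chi=x^{2g-1}\Big(T_\ell-\sum_{d\in\bZ}\chi(Z_{|d|}(f))q^d
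-(-1)^\ell\,\frac{1-(-1)^\rho}{2}\Big).
\]
\end{prop}
\begin{proof}
We integrate Proposition \ref{prop:fibre}. For $d\geq0$, the coefficient of
$q^{-d}$ in the integral of the sum over $D$ is the Euler characteristic of
\[
\{(D,a): D\in\Sym^{\ell-d}(C),\ a\in\mH^0(L^2(-D)),\ f(a)=1\}.
\]
The fibre over $D$ is empty if $D\in Z_d(f)$, and is an affine space otherwise.
So this coefficient is $\chi(\Sym^{\ell-d}(C))-\chi(Z_d(f))$. The coefficient of
$q^d$ is the same, by the symmetry $D\mapsto\dv(a)-D$.

The squares in $\{f=1\}$ form the quotient of the quadric $\{f(s^2)=1\}$ by the
free action of $\pm1$. The quadric is homotopy equivalent to $S^{\rho-1}$ (and
is empty if $\rho=0$), so $\int_{f=1}\sigma\,d\chi=(1-(-1)^\rho)/2$.
\end{proof}

\subsection{The contribution of the origin}

\begin{lem}\label{lem:parity}
The quotient $F_L(0)/x^g$ is a Laurent polynomial in $q$, all of whose exponents
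are congruent to $\ell-g+1$ modulo $2$.
\end{lem}
\begin{proof}
The involution $w\mapsto-w$ splits $\bH$ into the constant local system
$\mH^1(C,\bQ)$ and an anti-invariant part $\bV$. By Theorem \ref{thm:CL},
\[
F_L(0)=(-1)^{g-1}x^g\sum_k\chi\big(\IC(\wedge^k\bV)_0\big)\,q^{k-(\ell+g-1)}.
\]
Let $\tau\in\bC^*$ act on the family of spectral curves by
$(w,a)\mapsto(\tau w,\tau^2a)$. This makes $\IC(\wedge^k\bV)$ equivariant. The
element $\tau=-1$ fixes $B_L$ and acts by $(-1)^k$ on $\wedge^k\bV$, hence also
on its intersection complex. But the connected group $\bC^*$ acts trivially on
the stalk cohomology at the fixed point $0$. So that stalk vanishes for odd $k$.
\end{proof}

Fix $p\in C$ and a trivialisation of the fibre of $L(p)$ at $p$. Let
$\ev_p\colon B_{L(p)}\to\bC$ be evaluation at $p$, and regard $B_L$ as a
subspace of $B_{L(p)}$. The next lemma and its proof follow
\cite[Section 4]{ms21}.

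\begin{lem}\label{lem:pole}
We have $\phi_{\ev_p}P_i^{L(p)}\cong P_i^L$ for all $i$.
\end{lem}
\begin{proof}
Consider the morphism $M^0_{L(p)}\to[\fsl_2/\PGL_2]$ that sends $(E,\Phi)$ to
$\Phi(p)$. The preimage of the origin is $M_L^0$. The obstruction to lifting a
first order variation of $\Phi(p)$ lies in the second hypercohomology of
\[
[\Phi,-]\colon\fsl(E)(-p)\to\fsl(E)\otimes L.
\]
This group is Serre dual to the space of traceless maps
$E\to E\otimes L^{-1}\otimes\omega_C$ that commute with $\Phi$. Such maps vanish
by stability, since the target has smaller slope. Thus the morphism is smooth.

The function $\ev_p\circ h$ is the pullback of a nondegenerate quadratic form on
$\fsl_2$. The vanishing cycle sheaf of that form is a rank one skyscraper at the
origin, on which the connected group $\PGL_2$ acts trivially. By smooth base
change, $\phi_{\ev_p\circ h}\IC_{M^0_{L(p)}}\cong\IC_{M_L^0}$. Now push forward
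to $B_{L(p)}$ and take perverse cohomology.
\end{proof}

\begin{prop}\label{prop:origin}
We have
\[
F_L(0)=x^{2g-1}\Big(T_\ell-\frac{(-1)^\ell}{2}\Big)
+(-1)^g\,\frac{x^g(4-x)^{g-1}}{2}.
\]
\end{prop}
\begin{proof}
We apply Proposition \ref{prop:hyper} to $L(p)$ and $\ev_p$. Line bundles of
degree at least $\ell+1\geq2g$ have no base points. Hence $\rho=1$, and
$Z_d(\ev_p)\subset\Sym^{\ell+1-d}(C)$ consists of the divisors containing $p$,
so it is a copy of $\Sym^{\ell-d}(C)$. Since $\chi(P_i^L)=\chi((P_i^L)_0)$,
Lemma \ref{lem:pole} and \eqref{eq:conic} give
\[
F_{L(p)}(0)-F_L(0)=\int_{\ev_p=1}F_{L(p)}\,d\chi
=x^{2g-1}\big(T_{\ell+1}-T_\ell+(-1)^\ell\big).
\]
In terms of $G_L=F_L(0)/x^g-x^{g-1}T_\ell$, this says
\[
G_{L(p)}-G_L=(-1)^\ell x^{g-1}.
\]
By Lemma \ref{lem:parity}, \eqref{eq:T} and the identity $x(x-4)=(q-q^{-1})^2$,
the exponents in $G_L$ have the parity of $\ell-g+1$. Those in $G_{L(p)}$ have
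the opposite parity. The substitution $q\mapsto-q$ sends $x$ to $4-x$, so
separating the two parities gives
\[
G_L=-\frac{(-1)^\ell}{2}\big(x^{g-1}+(-1)^{\ell-g+1}(4-x)^{g-1}\big).\qedhere
\]
\end{proof}

\subsection{The invariants of $\Tot_C(N)$}
\begin{proof}[Proof of Theorem \ref{thm:all}]
By Propositions \ref{prop:hyper} and \ref{prop:origin} and Lemma
\ref{lem:sub}(1), the difference $F_L(0)-\int_{f=1}F_L\,d\chi$ equals
\[
x^{2g-1}\Big(\sum_{d\in\bZ}\chi(Q_{|d|}(N))q^d-\frac{(-1)^{\ell+\rho}}2\Big)
+(-1)^g\,\frac{x^g(4-x)^{g-1}}{2}.
\]
By Proposition \ref{prop:split}, $\GV(N)$ is this expression multiplied by
$(-1)^{g-1+h^0(N)}$. That sign equals $(-1)^{\ell+\rho}$ by Lemma
\ref{lem:sub}(2).
\end{proof}

\section{Generic bundles}\label{sec:generic}
\subsection{A Chern class calculation}

\begin{prop}\label{prop:chern}
Let $d\geq0$ and $m=g-1-2d$. For generic $f$, the locus $Z_d(f)$ is empty if
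$m<0$, and otherwise
\[
\chi(Z_d(f))=(-1)^{g-1}\,2^g\binom{2g-2}{m}.
\]
\end{prop}

For $m=0$ this is the classical count of $2^g$ maximal line subbundles
\cite{ghi81}.

\begin{proof}
We may assume that $i=\ell-d\geq0$. Let $\xi\in\mH^2(\Sym^i(C))$ be the class of
the divisors through a fixed point, and let $\theta$ be the pullback of the
theta class. For a line bundle $A$ on $C$, let $A^{[i]}$ be the bundle on
$\Sym^i(C)$ with fibre $\mH^0(A|_D)$. The tangent bundle of $\Sym^i(C)$ is the
dual of $\omega_C^{[i]}$, and
\[
c\big((A^{[i]})^\vee\big)=(1+\xi)^{i-\deg A+g-1}e^{-\theta/(1+\xi)},\qquad
\int\xi^{i-k}\frac{\theta^k}{k!}=\binom gk\quad(0\leq k\leq i);
\]
see \cite[Chapters VII and VIII]{acgh85}. By the second formula, the integral of
a class $U(\xi)e^{\theta V(\xi)}$ is the coefficient of $\xi^i$ in
$U(\xi)(1+\xi V(\xi))^g$.

As $2\ell-i>2g-2$, the evaluation map $B_L\otimes\mcO\to(L^2)^{[i]}$ is
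surjective. Its kernel $W$ has rank $b-i\geq g$, and $Z_d(f)$ is the zero locus
of the section of $W^\vee$ induced by $f$. These sections generate $W^\vee$, so
a generic one is transverse to the zero section. Thus $Z_d(f)$ is smooth of
dimension $2i-b=m$, and empty if $m<0$. We have
\[
c(W^\vee)=(1+\xi)^{b-i}e^{\theta/(1+\xi)},\qquad
c_{b-i}(W^\vee)=\xi^{b-i}e^{\theta/\xi},
\]
where no negative powers occur because $\theta^{g+1}=0$. By Gauss--Bonnet and
adjunction,
\[
\chi(Z_d(f))=\int\xi^{b-i}(1+\xi)^{m-g+1}e^{\theta V},\qquad
V=\frac1\xi-\frac2{1+\xi}.
\]
Since $1+\xi V=2/(1+\xi)$, this is the coefficient of $\xi^m$ in
$2^g(1+\xi)^{m-2g+1}$, namely $(-1)^m2^g\binom{2g-2}{m}$.
\end{proof}

\subsection{Genus two and higher genus}
\begin{proof}[Proof of Theorems \ref{thm:DK} and \ref{thm:generic}]
We have $h^0(N)=0$ by Lemma \ref{lem:rigid}. Lemma \ref{lem:sub}(1) and
Proposition \ref{prop:chern} give
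\begin{align*}
(-1)^{g-1}\sum_{d\in\bZ}\chi(Q_{|d|}(N))q^d
&=2^g\sum_{d\in\bZ}\binom{2g-2}{g-1+2d}q^d\\
&=(4+2y)^{g-1}+(4-2y)^{g-1}.
\end{align*}
The last equality selects the integral powers of $q$ in
$(2+y)^{g-1}=(q^{1/4}+q^{-1/4})^{2g-2}$. Theorem \ref{thm:all} now yields
\eqref{eq:generic}.

For $g=2$, formula \eqref{eq:generic} reads $\GV(N)=8x^3-2x^2$. For any
$g\geq2$, its lowest term in $x$ is $-2^{2g-3}x^g$, and its degree is at most
$2g-1+(g-1)/2<4g-2$. These are the values in Theorem \ref{thm:DK}. The
assertions about Conjecture \ref{conj} are checked in Appendix \ref{sec:GW}.
\end{proof}

\begin{rmk}
For $g=2$, $\ell=3$ and generic $f$, the two contributions are
\begin{align*}
-F_L(0)&=-x^6+8x^5-18x^4+8x^3-2x^2,\\
\int_{f=1}F_L\,d\chi&=x^6-8x^5+18x^4,
\end{align*}
in agreement with \cite[Section 3]{dk26}. The invariant $n_3=8$ is minus the
Euler characteristic of the curve $Q_0(N)$. For arbitrary $N$, Theorem
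\ref{thm:all} gives $n_{g,2[C]}=-(-1)^{h^0(N)}2^{2g-3}$. So genericity cannot be
dropped from Theorem \ref{thm:DK}(2), as observed in \cite{xin26}.
\end{rmk}

\appendix
\section{Comparison with Gromov--Witten theory}\label{sec:GW}
Put $u=2\sin(\lambda/2)$. Bryan and Pandharipande computed the GW side.

\begin{thm}[{\cite[Section 8]{bp08}, \cite[Section 2]{bp06}}]
If $N$ is $2$-rigid, then modulo $t^3$ the exponential of
$\sum_{\gamma\geq0,\,r\geq1}\GW_{\gamma,r[C]}\lambda^{2\gamma-2}t^r$ is
\[
1+u^{2g-2}\,t+u^{4g-4}\big((4+2u)^{g-1}+(4-2u)^{g-1}\big)\,t^2.
\]
\end{thm}

By Lemma \ref{lem:rigid}, this applies to the bundles of Theorem
\ref{thm:generic}. Taking the logarithm, the coefficient of $t^2$ on the left of
Conjecture \ref{conj} is
\[
u^{4g-4}\big((4+2u)^{g-1}+(4-2u)^{g-1}\big)-\tfrac12u^{4g-4}.
\]
Since $\mH^0(N)=0$, the moduli space of sheaves of class $[C]$ is the Jacobian
of $C$, lying over a single point of the Chow variety. Hence
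$\sum_\gamma n_{\gamma,[C]}x^\gamma=x^g$. As $(2\sin\lambda)^2=u^2(4-u^2)$, the
coefficient of $t^2$ on the right of Conjecture \ref{conj} is
\[
u^{-2}\GV(N)|_{y=u}+\tfrac12u^{2g-2}(4-u^2)^{g-1}.
\]
The two coefficients are equal by \eqref{eq:generic}. This completes the proofs
of Theorems \ref{thm:DK} and \ref{thm:generic}.

\end{document}
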